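\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{notation}{Notation}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\reals}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\diff}{\mathrm{d}}
\newcommand{\spt}{\operatorname{spt}}
\newcommand{\ind}{\mathbf{1}}

\title{The limit of estimated optimal transport plans\\ for Monge's distance cost}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Two independent samples of equal size are matched so as to minimize the total Euclidean distance. Consistency theory for optimal transport plans does not apply, because the population problem has infinitely many solutions. It is shown that, in the plane, the matchings nevertheless converge almost surely to one non-random solution. The marginals may be any absolutely continuous laws with compact supports separated by a line, provided the transport rays do not focus on the supports. The limit is identified, ray by ray, through a one-dimensional assignment problem. It is not a map, and its support contains that of every other solution. In every dimension $d\ge2$, all accumulation points are shown to be diffuse along the rays, so that sampling recovers none of the optimal maps. The planar proof rests on a family of lines that adapts to the data and on regeneration times at which the matching splits.
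\end{abstract}

\section{Introduction and main results}

\subsection{Motivation}

Let $P$ and $Q$ be probability measures on $\reals^d$ and let $\varPi(P,Q)$ be the set of their couplings. Let $X_1,X_2,\ldots$ and $Y_1,Y_2,\ldots$ be independent random samples from $P$ and $Q$. Given a cost function $c$, choose, in a measurable way, a permutation $\sigma_n$ that minimizes $\sum_{i=1}^n c(X_i,Y_{\sigma(i)})$. The estimated transport plan is
\[
 \pi_n=\frac1n\sum_{i=1}^n\delta_{(X_i,Y_{\sigma_n(i)})}.
\]
The question is whether $\pi_n$ converges, and to what.

For the squared Euclidean distance, \citet{Segers} proves weak and graphical convergence as soon as the population plan is unique, and locally uniform convergence where that plan is single-valued. He asks what becomes of these results for other costs. For a continuous cost and compact supports, almost surely every accumulation point of $(\pi_n)_n$ is optimal \citep[Theorem~5.20]{Villani}. This settles weak convergence under uniqueness. It does not settle it for the cost $c(x,y)=|x-y|$ of \citet{Monge}, which defines both the $1$-Wasserstein distance and the Euclidean matching problem, and to which we restrict attention from now on. For this cost, optimality determines the segments along which mass travels, called transport rays, but not how mass is rearranged within a ray. Optimal maps exist \citep{EG,TW,CFM}, but so do infinitely many other optimal plans.

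The solution singled out by an approximation of Monge's problem is known in several cases. The costs $|x-y|^p$ with $p\downarrow1$ select the map that is monotone on every ray \citep{AP}. Concave approximations lead to the excursion coupling \citep{Juillet,Kanoria}. For entropic regularization, the problem was studied on the line by \citet{DML} and solved in higher dimensions by \citet{NZ}, whose limit minimizes an entropy on each ray. That work is the closest to the present one. In all these cases, the objective function is perturbed deterministically. Sampling leaves the objective as it is and perturbs the marginals at random.

The literature on random matchings, for its part, has concentrated on equal marginals \citep{AKT,HJW} or on distinct marginals joined by a unique smooth map \citep{Xu}. We know of no earlier result on the limit of $\pi_n$ for Monge's cost when the optimal plan is not unique. The contribution of this paper is to prove that the limit exists in the plane, to identify it, and to show that in no dimension $d\ge2$ can it be a map.

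\subsection{Transport rays}
\label{subsec:rays}

Throughout, $d\ge2$, and $P$ and $Q$ have Lebesgue densities $f$ and $g$ and disjoint compact supports on opposite sides of a hyperplane that meets neither. No regularity of $f$ or $g$ is assumed. Write points as $(r,z)\in\reals\times\reals^{d-1}$. After a rigid motion, $\spt P\subset\{r\le-a\}$ and $\spt Q\subset\{r\ge a\}$ for some $a>0$. A pair $x=(s,z)$, $y=(t,z')$ with $s<0<t$ is described by the abscissae $s,t$ and by the slope and intercept
\[
 \theta=\frac{z'-z}{t-s},\qquad \xi=z-s\theta .
\]

By Kantorovich duality, there is a $1$-Lipschitz function $u$ such that a coupling is optimal if and only if it is concentrated on the compact set
\[
 \Gamma=\{(x,y)\in\spt P\times\spt Q: u(y)-u(x)=|y-x|\}.
\]
There is a Lipschitz function $\Theta$ on $\reals^{d-1}$ such that $\theta=\Theta(\xi)$ on $\Gamma$ (Lemma~\ref{lem:lip}). Rays are thus labelled by $\xi$, the point of ray $\xi$ with abscissa $r$ being $\Phi(\xi,r)=(r,\xi+r\Theta(\xi))$. An optimal plan is determined by the law of $(\xi,s,t)$.

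Let $d=2$. Under every optimal plan, $\xi$ has the same density $m$, and $s$ and $t$ have the same conditional densities $p_\xi$ and $q_\xi$ given $\xi$. The optimal plans are exactly the measures
\begin{equation}
\label{eq:plans}
 m(\xi)\,\diff\xi\;\kappa_\xi(\diff s,\diff t),\qquad \kappa_\xi\in\varPi(p_\xi,q_\xi);
\end{equation}
see Lemma~\ref{lem:dis}. The function $v_\xi(r)=1+r\Theta'(\xi)$ measures the spacing between neighbouring rays. It is non-negative on $\spt p_\xi\cup\spt q_\xi$. We call ray $\xi$ \emph{focal} if $v_\xi$ vanishes somewhere on that set, which can happen only at one of its two extreme points.

\subsection{Main results}

A \emph{profile} is a triple $(p,q,v)$, where $p$ and $q$ are probability densities with compact supports in $(-\infty,0)$ and $(0,\infty)$, respectively, and $v(r)=1+Hr$ is positive on both supports. Almost every non-focal ray yields a profile $(p_\xi,q_\xi,v_\xi)$.

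Given a profile, let $S_i\sim p$, $S_j'\sim q$ and $U_i,U_j'\sim\mathrm{Unif}[0,1]$ be independent, for $i,j=1,\ldots,n$. Solve the assignment problem with costs
\begin{equation}
\label{eq:model}
 \frac{v(S_i)\,v(S_j')}{S_j'-S_i}\,(U_j'-U_i)^2
\end{equation}
and let $\hat\kappa_n$ be the empirical distribution of the matched pairs $(S_i,S_j')$.

\begin{theorem}
\label{thm:main}
Let $d=2$ and let $P$ and $Q$ be as in Section~\ref{subsec:rays}.

(a) For every profile, $\hat\kappa_n$ converges weakly, in probability, to a non-random $\kappa(p,q,v)\in\varPi(p,q)$. This measure has a density with respect to $p\otimes q$ that is bounded away from zero.

(b) Almost surely, every accumulation point of $(\pi_n)_n$ is of the form \eqref{eq:plans} with
\[
 \kappa_\xi=\kappa(p_\xi,q_\xi,v_\xi)\qquad\text{for $m$-almost every non-focal $\xi$.}
\]

(c) Assume the focal rays form an $m$-null set and let $\pi^*$ be the optimal plan given by (b). Then $\pi_n\to\pi^*$ weakly, almost surely. The support of $\pi^*$ contains the support of every optimal plan and is almost surely contained in the inner limit of the sets $\spt\pi_n$.
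\end{theorem}

There are almost no focal rays if $u$ has a Lipschitz gradient near the supports (Lemma~\ref{lem:dis}). This covers translations, and dilations about a point outside the supports. The theorem does not require such smoothness, however: distinct rays may collide inside the supports, as long as they end before their focal points.

If $Q$ is a translate of $P$, for instance, the translation is an optimal map, but the matching does not approximate it. On each ray, the limit pairs all parts of the source with all parts of the target. The absence of a limiting map holds in every dimension, with no condition on focal rays.

\begin{theorem}
\label{thm:diffuse}
Let $d\ge2$ and let $P$ and $Q$ be as in Section~\ref{subsec:rays}. Almost surely, under every accumulation point $\pi$ of $(\pi_n)_n$, the law of $(\xi,s,t)$ is absolutely continuous on $\reals^{d+1}$. In particular, $\pi$ assigns mass zero to the graph of every Borel map.
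\end{theorem}

For Monge's cost, weak consistency thus survives the loss of uniqueness in the setting of Theorem~\ref{thm:main}(c), whereas pointwise and uniform consistency fail. Several cases are not settled here: convergence for $d\ge3$, the behaviour on focal rays, and supports that are not separated. We have no closed formula for $\kappa(p,q,v)$.

Informally, the difficulty in the plane is one of scales. Neighbouring edges are at distance of order $n^{-1}$, and their competition for partners decides the limit. But sampling fluctuations tilt them by angles of order $n^{-1/2}$, so the population rays cannot serve as a frame of reference. We use instead a moving line that is steered so as to keep the numbers of source and target points behind it balanced. This is a random version of Monge's construction by lines that cut off equal masses. Relative to the moving line, the data form a renewal process, and the matching splits at sufficiently isolated renewal times. The resulting law of large numbers tolerates the arbitrary removal of a small fraction of the points, which is why no regularity of the densities is needed.

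Section~\ref{sec:cut} gives a deterministic criterion for an optimal matching to split. It is applied to Poisson processes in Section~\ref{sec:poisson}, and Section~\ref{sec:rays} reduces thin bundles of rays to that setting. The two theorems are proved in Section~\ref{sec:proofs}. The proofs for Sections~\ref{sec:cut}, \ref{sec:poisson} and~\ref{sec:rays} are in Appendices~\ref{app:cut}, \ref{app:poisson} and~\ref{app:rays}, respectively.

\begin{notation}
Source points are called red and target points blue. A matching is a finite set of disjoint red--blue pairs, its edges. We write $|I|$ for the length of an interval and $d(\tau,I)$ for the distance from $\tau$ to $I$. For a measure $\kappa$, we put $\kappa(\varphi)=\int\varphi\,\diff\kappa$. A test function is a continuous $\varphi:\reals^2\to[0,1]$, and $\sum_M\varphi$ is the sum of $\varphi(s,t)$ over the edges of a matching $M$.
\end{notation}

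\section{Cutting an optimal matching}
\label{sec:cut}

\subsection{Matchings on the line}

Consider finitely many distinct points of $\reals$, half of them red and half blue. Let $D_\tau$ be the number of blue points minus the number of red points in $(-\infty,\tau]$. An \emph{excursion} is the closure of a maximal interval on which $D\ne0$. The excursions are disjoint, they cover the points, and each contains equally many of both colours.

\begin{definition}
For $\Lambda\ge1$, a perfect matching of the points is \emph{$\Lambda$-monotone} if, for all distinct edges $(x_1,y_1),\ldots,(x_k,y_k)$ and with $x_{k+1}=x_1$,
\[
 \sum_{i=1}^k(y_i-x_i)^2\le\Lambda\sum_{i=1}^k(y_i-x_{i+1})^2 .
\]
A time $\tau$ is \emph{$\gamma$-shielded} from an excursion $I$ if $|I|\le\gamma\,d(\tau,I)$.
\end{definition}

For $\Lambda=1$ this is cyclical monotonicity. For $\Lambda>1$ the matching need not preserve order, but it still splits at shielded times.

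\begin{lemma}[Cutting]
\label{lem:cut}
For every $\Lambda\ge1$ there exists $\gamma\in(0,1)$ with the following property. If $\tau$ is $\gamma$-shielded from all excursions, then no edge of a $\Lambda$-monotone perfect matching has its endpoints on opposite sides of $\tau$.
\end{lemma}

\subsection{Sweeping a strip by lines}

Let $R$ be a compact interval containing $[-a,a]$ and let $w_+,w_-$ be affine functions that are positive on $R$. A \emph{sweep} is a family $(\ell_\tau)_{\tau\ge0}$ of affine functions of $r$, continuous in $\tau$, with $\ell_0=0$. Its velocity $\partial_\tau\ell_\tau$ is either $w_+$ or $w_-$ and changes finitely often in bounded time. Every point $x$ of $R\times[0,\infty)$ lies on the graph of exactly one $\ell_\tau$, and we call this $\tau=\tau(x)$ its \emph{sweep time}.

A \emph{Lagrangian} is a $C^2$ function $L$ on $\reals$ with $1/2\le L''\le3/2$. It assigns the cost $(t-s)L(\theta)$ to a pair. A matching is \emph{$L$-optimal} if it has minimal cost among the perfect matchings of its own endpoints. Subsets of an $L$-optimal matching are $L$-optimal. The \emph{quadratic cost} is the one with $L(\theta)=\theta^2/2$.

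\begin{lemma}[From the strip to the line]
\label{lem:calib}
There exists $\Lambda$, depending only on $a$, $R$ and $w_\pm$, such that the following holds for every sweep and every Lagrangian $L$. Let $M$ be an $L$-optimal matching in $R\times[0,\infty)$ whose red and blue endpoints have abscissae at most $-a$ and at least $a$, respectively, and distinct sweep times. Then the induced matching of the sweep times is $\Lambda$-monotone.
\end{lemma}

The proof uses Weierstrass's excess formula for a field of extremals.

\section{Optimal matchings of Poisson processes in a strip}
\label{sec:poisson}

Fix a profile $(p,q,v)$. Let $R$ be the convex hull of the supports of $p$ and $q$, and let $a>0$ be such that $(-a,a)$ meets neither support. The red and blue points are now independent Poisson processes on $R\times[0,\infty)$ with intensities $p(r)/v(r)$ and $q(r)/v(r)$. The trapezoid
\[
 W_N=\{(r,z):r\in R,\ 0\le z\le Nv(r)\}
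\]
contains on average $N$ points of each colour.

\subsection{The balancing sweep}

Choose $\rho>0$ so that $w_\pm(r)=v(r)\mp\rho r$ are positive on $R$. Then
\begin{equation}
\label{eq:drift}
 \int\frac{q-p}{v}\,w_\pm=\mp b,\qquad\text{where}\quad b=\rho\int\frac{q(r)-p(r)}{v(r)}\,r\,\diff r>0 .
\end{equation}
Take $\Lambda$ from Lemma~\ref{lem:calib} and $\gamma$ from Lemma~\ref{lem:cut}; shielded means $\gamma$-shielded from now on. Constants $C$ depend only on the profile and on $\rho$.

For a finite set $A\subset\mathbb N$, define the \emph{$A$-sweep} as follows. The points are numbered in the order in which the line meets them, and those whose number is in $A$ are \emph{ignored}. Let $D_\tau$ be the number of blue points minus the number of red points met, and not ignored, up to time $\tau$. The velocity is $w_+$ while $D_\tau>0$ and $w_-$ while $D_\tau\le0$. The \emph{free sweep} is the one with $A=\varnothing$.

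The velocity is constant between successive points. By induction on their number, the region not yet swept carries Poisson processes independent of the past. Red and blue points therefore arrive with intensities $(pw/v)\,\diff r\,\diff\tau$ and $(qw/v)\,\diff r\,\diff\tau$, where $w$ is the current velocity. Almost surely, for all $A$, no two points arrive simultaneously. By \eqref{eq:drift}, the steering pushes $D$ towards zero.

\begin{lemma}[Stability of the sweep]
\label{lem:stab}
Let $N\ge K\ge1$ and let $A$ be finite. With probability at least $1-e^{-N/K}$, both of the following quantities for the $A$-sweep are at most $C(\#A+N/\sqrt K)$:
\begin{itemize}
\item[(i)] $\sup_{\tau\le N}\sup_{r\in R}|\ell_\tau(r)-\tau v(r)|$;
\item[(ii)] the total length of those excursions of $D$, truncated at time $N$, that are longer than $K$.
\end{itemize}
\end{lemma}

The next lemma constructs the limit. The regeneration times in its proof depend on the entire future, in the manner of those of \citet{SZ}.

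\begin{lemma}[Regeneration]
\label{lem:regen}
There exists $\kappa\in\varPi(p,q)$, with a density with respect to $p\otimes q$ that is bounded away from zero, such that the following holds for every test function $\varphi$ and every $\eta\in(0,1/10)$. With probability tending to one as $T\to\infty$, there are times
\begin{equation}
\label{eq:times}
 \tau^-\in[\eta T,2\eta T],\qquad \tau^+\in[(1-3\eta)T,(1-2\eta)T],
\end{equation}
shielded from all excursions of the free sweep, such that the points swept between them have a unique perfect matching $M^\circ$ of minimal quadratic cost, and
\begin{equation}
\label{eq:stat}
 \textstyle\sum_{M^\circ}\varphi\ge(\kappa(\varphi)-6\eta)\,T .
\end{equation}
\end{lemma}

\subsection{A robust law of large numbers}

In the following result, the points left unmatched may be chosen with full knowledge of the configuration.

\begin{proposition}[Law of large numbers under deletions]
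\label{prop:robust}
For every test function $\varphi$ and every $\eta>0$ there exist $\eps,c>0$ such that, for all large $N$, the following holds on an event of probability at least $1-e^{-cN}$. For every Lagrangian $L$ with $|L''-1|\le\eps$ and every $L$-optimal matching $M$ of points of $W_N$ that leaves at most $\eps N$ points of $W_N$ unmatched,
\[
 \textstyle\sum_M\varphi\ge(\kappa(\varphi)-\eta)\,N .
\]
\end{proposition}

\section{Transport rays and thin bundles}
\label{sec:rays}

The first two lemmas are versions of standard facts about transport rays; see \citet{CFM} and \citet{TW}. We include proofs in our coordinates.

\begin{lemma}[Lipschitz dependence of the slope]
\label{lem:lip}
Let $d\ge2$. There exists $C_0$ such that any two pairs in $\spt P\times\spt Q$ with
\begin{equation}
\label{eq:two}
 |x-y|+|x'-y'|\le|x-y'|+|x'-y|
\end{equation}
satisfy $|\theta-\theta'|\le C_0|\xi-\xi'|$.
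\end{lemma}

Inequality \eqref{eq:two} holds for any two pairs in $\Gamma$ and for any two edges of an optimal matching. Coordinatewise Lipschitz extension gives the function $\Theta$ of Section~\ref{subsec:rays}.

From now on in this section, $d=2$. Let $\Gamma_P$ and $\Gamma_Q$ be the compact sets of values taken on $\Gamma$ by $(\xi,s)$ and $(\xi,t)$. Then $\Phi(\Gamma_P)=\spt P$ and $\Phi(\Gamma_Q)=\spt Q$. For a point $x$ in either support, let $\xi(x)$ be the smallest $\xi$ among its preimages in $\Gamma_P\cup\Gamma_Q$.

\begin{lemma}[Disintegration]
\label{lem:dis}
(a) Lebesgue-almost every point $x$ of the supports has a unique preimage, and $\xi(\cdot)$ is continuous at such $x$ relative to the supports.

(b) We have $v_\xi(r)\ge0$ almost everywhere on $\Gamma_P\cup\Gamma_Q$. The optimal plans are the measures \eqref{eq:plans}, where
\[
 m(\xi)p_\xi(r)=(f\circ\Phi)(\xi,r)\,v_\xi(r)\,\ind_{\Gamma_P}(\xi,r),\qquad
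 m(\xi)q_\xi(r)=(g\circ\Phi)(\xi,r)\,v_\xi(r)\,\ind_{\Gamma_Q}(\xi,r).
\]

(c) If $u$ has a Lipschitz gradient near the supports, the focal rays form an $m$-null set.
\end{lemma}

Fix a non-focal $\xi_0$ with profile $(p,q,v)$, and let $R$ be the convex hull of the supports of $p$ and $q$. Put $m_0=m(\xi_0)$, $\theta_0=\Theta(\xi_0)$ and, for $h>0$,
\[
 J_h=[\xi_0,\xi_0+h],\qquad B_h=\{(r,z):r\in R,\ 0\le z-\xi_0-r\theta_0\le hv(r)\}.
\]
The mass carried by the rays in $J_h$ has densities $f_h=f\,\ind\{\xi(\cdot)\in J_h\}$ and $g_h=g\,\ind\{\xi(\cdot)\in J_h\}$. We compare these with
\[
 \bar f_h(r,z)=m_0\frac{p(r)}{v(r)}\ind_{B_h}(r,z),\qquad \bar g_h(r,z)=m_0\frac{q(r)}{v(r)}\ind_{B_h}(r,z).
\]

\begin{lemma}[Thin bundles]
\label{lem:thin}
For $m$-almost every non-focal $\xi_0$, we have $\|f_h-\bar f_h\|_1+\|g_h-\bar g_h\|_1=o(h)$ as $h\downarrow0$.
\end{lemma}

\section{Proofs of main theorems}
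\label{sec:proofs}

We work on the event of probability one on which the two empirical distributions converge weakly to $P$ and $Q$. On it, $(\pi_n)_n$ is relatively compact and all its accumulation points are optimal.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\textbf{(a)} Consider the red points $(S_i,nv(S_i)U_i)$ and the blue points $(S_j',nv(S_j')U_j')$. The identity
\[
 \frac{(v(t)U'-v(s)U)^2}{t-s}=\frac{v(s)v(t)}{t-s}(U'-U)^2+H\bigl(v(t)U'^2-v(s)U^2\bigr)
\]
shows that an assignment optimal for \eqref{eq:model} is optimal for the quadratic cost between these points.

Extend both samples and replace their sizes by independent Poisson variables with mean $n$. This gives the processes of Section~\ref{sec:poisson} on $W_n$. The edges of the assignment with both endpoints in these processes form an optimal matching that leaves $O_{\mathbb P}(\sqrt n)$ points unmatched. Proposition~\ref{prop:robust}, applied to $\varphi$ and to $1-\varphi$, gives $\hat\kappa_n(\varphi)\to\kappa(\varphi)$ in probability, with $\kappa$ as in Lemma~\ref{lem:regen}.

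In particular, $\kappa=\kappa(p,q,v)$ does not depend on $\rho$. Being a limit of expectations, $\kappa(p_\xi,q_\xi,v_\xi)(\varphi)$ is measurable in $\xi$.

\smallskip\noindent\textbf{(b)} Fix $\xi_0$ as in Lemma~\ref{lem:thin}, with $m_0>0$, and write $\kappa$ for the measure associated with its profile. Fix a test function $\varphi$ and $\eta>0$, and take $\eps\le1/2$ from Proposition~\ref{prop:robust}. Let $h$ be small enough that the sum in Lemma~\ref{lem:thin} is at most $\eps m_0h/8$, and put $N=nm_0h$.

We first couple the samples with Poisson processes. Let $N'$ be an independent Poisson variable with mean $n$. Retain each $X_i$ with $i\le N'$ independently with probability $\min(f_h,\bar f_h)(X_i)/f(X_i)$, and add an independent Poisson process of intensity $n(\bar f_h-f_h)_+$. The result is a Poisson process $\Xi_n$ of intensity $n\bar f_h$. Independently, construct $\Upsilon_n$ of intensity $n\bar g_h$ from the $Y_j$. Consider the symmetric differences
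\[
 \Xi_n\,\triangle\,\{X_i:i\le n,\ \xi(X_i)\in J_h\},\qquad
 \Upsilon_n\,\triangle\,\{Y_j:j\le n,\ \xi(Y_j)\in J_h\}.
\]
By Chernoff's bound, they have at most $\eps N/4$ elements in total, except with a probability that is exponentially small in $n$.

Let $M_n$ consist of the edges of the optimal matching that join $\Xi_n$ to $\Upsilon_n$. A point of $\Xi_n\cup\Upsilon_n$ that is not covered by $M_n$ is of one of three kinds. It belongs to one of the symmetric differences, or it is the partner of a point that does, or it is an endpoint of an edge $(x,y)$ for which exactly one of $\xi(x),\xi(y)$ lies in $J_h$. Under every optimal plan, the indicator of the last property is almost everywhere zero and almost everywhere continuous, by Lemma~\ref{lem:dis}. Hence there are $o(n)$ such edges. By the Borel--Cantelli lemma, almost surely $M_n$ leaves at most $\eps N$ points uncovered for all large $n$.

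The map $(r,z)\mapsto(r,nm_0(z-\xi_0-r\theta_0))$ sends $B_h$ onto $W_N$ and $\Xi_n,\Upsilon_n$ to the processes of Section~\ref{sec:poisson}, restricted to $W_N$. Put $\lambda(\theta)=\sqrt{1+\theta^2}$. In the new coordinates, Euclidean length is a constant multiple of the cost defined by
\[
 L(\theta)=\frac{(nm_0)^2}{\lambda''(\theta_0)}\,\lambda\Bigl(\theta_0+\frac{\theta}{nm_0}\Bigr).
\]
All red--blue pairs in $W_N$ have slopes $|\theta|\le CN$, and on that range $L''=1+O(h)$, uniformly in $n$. For small $h$, we can thus redefine $L$ outside the range so that $|L''-1|\le\eps$ everywhere. The image of $M_n$ is $L$-optimal. Proposition~\ref{prop:robust} and the Borel--Cantelli lemma give, almost surely,
\[
 \Psi(\xi_0,h):=\liminf_{n\to\infty}\int\varphi(s,t)\,\ind\{\xi(x)\in J_h\}\,\diff\pi_n\ \ge\ m_0h\,(\kappa(\varphi)-\eta).
\]

As $\eta$ was arbitrary, for $m$-almost every non-focal $\xi_0$ we have, almost surely,
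\begin{equation}
\label{eq:lower}
 \liminf_{j\to\infty}j\,\Psi(\xi_0,1/j)\ge m(\xi_0)\,\kappa(p_{\xi_0},q_{\xi_0},v_{\xi_0})(\varphi).
\end{equation}
Both sides are jointly measurable in $\xi_0$ and the samples. By Fubini's theorem, almost surely, \eqref{eq:lower} holds for $m$-almost every non-focal $\xi_0$ and for all $\varphi$ in a countable measure-determining class that is stable under $\varphi\mapsto1-\varphi$.

On this event, let $\pi$ be an accumulation point, written as in \eqref{eq:plans}. The integrand in the definition of $\Psi$ is $\pi$-almost everywhere continuous, so that
\[
 \int_{J_h}m(\xi)\,\kappa_\xi(\varphi)\,\diff\xi\ge\Psi(\xi_0,h).
\]
Lebesgue's differentiation theorem and \eqref{eq:lower} yield $\kappa_\xi(\varphi)\ge\kappa(p_\xi,q_\xi,v_\xi)(\varphi)$ for $m$-almost every non-focal $\xi$. The same inequality for $1-\varphi$ gives equality.

\smallskip\noindent\textbf{(c)} By (b), the only accumulation point is $\pi^*$. By (a), its conditional law on ray $\xi$ has support $\spt p_\xi\times\spt q_\xi$. For $m$-almost every $\xi$, the closed set $\spt\pi^*$ therefore contains all pairs $(\Phi(\xi,s),\Phi(\xi,t))$ with $(s,t)$ in that product. In view of \eqref{eq:plans}, it carries every optimal plan. Finally, an open set that meets $\spt\pi^*$ has positive $\pi_n$-measure for all large $n$, by the portmanteau theorem.
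\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:diffuse}]
Put $k=d-1$ and $h=n^{-1/k}$. By Lemma~\ref{lem:lip}, the edges of the optimal matching satisfy $\theta=\Theta_n(\xi)$, for a random function $\Theta_n$ on a fixed cube whose supremum norm and Lipschitz constant are bounded by a constant. Such functions can be approximated uniformly within $h$ by the members of a non-random family of at most $\exp(C_1h^{-k})=e^{C_1n}$ Borel functions \citep[Theorem~2.7.1]{vdVW}.

Fix $\delta>0$ and choose $B$ with $P(f>B)+Q(g>B)<\delta$. Let $O\subset\reals^{k+2}$ be a finite union of open boxes with rational vertices, with volume $|O|$. For a member $\psi$ of the family, let $E_\psi$ be the set of pairs $(x,y)$ such that
\[
 (\xi,s,t)\in O,\qquad|\theta-\psi(\xi)|\le h,\qquad f(x)\le B,\qquad g(y)\le B .
\]
The map $(\xi,\theta,s,t)\mapsto(x,y)$ has Jacobian $(t-s)^k$ in absolute value. Hence $(P\otimes Q)(E_\psi)\le C_2B^2|O|/n$.

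Let $j=\lceil\delta n\rceil$. The probability that some $E_\psi$ contains $j$ disjoint pairs of sample points is at most
\[
 e^{C_1n}\,\frac{n^{2j}}{j!}\Bigl(\frac{C_2B^2|O|}{n}\Bigr)^j\le e^{C_1n}\Bigl(\frac{eC_2B^2|O|}{\delta}\Bigr)^{j}.
\]
There exists $\eps(\delta)>0$ such that this is at most $e^{-n}$ whenever $|O|\le\eps(\delta)$. By the Borel--Cantelli lemma and the strong law of large numbers, almost surely,
\[
 \limsup_{n\to\infty}\pi_n\{(\xi,s,t)\in O\}\le2\delta
\]
for all rational $\delta>0$ and all such $O$. The same bound then holds for every accumulation point $\pi$, since $O$ is open.

Every compact null set is contained in sets $O$ of arbitrarily small volume. By inner regularity, the law of $(\xi,s,t)$ under $\pi$ is absolutely continuous. Since $x=\Phi(\xi,s)$ holds $\pi$-almost surely, $t$ is a Borel function of $(\xi,s)$ on the graph of a Borel map. That graph is thus a $\pi$-null set.
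\end{proof}

\appendix

\section{Proofs for Section~\ref{sec:cut}}
\label{app:cut}

\begin{proof}[Proof of Lemma~\ref{lem:cut}]
Put $\alpha=1/(2000\Lambda^2)$ and $\gamma=\alpha^2/(256\Lambda)$. We may take $\tau=0$. Identify an edge with the closed interval between its endpoints, and suppose some edge straddles $0$.

Let $e^*$ maximize $|e|-\alpha\,d(0,e)$ over the edges; the maximum is positive. Put $l=|e^*|$ and $\varrho=4l/\alpha$. Then $d(0,e^*)<l/\alpha$, so $e^*\subset(-\varrho/2,\varrho/2)$. Every edge that meets $[-\varrho,\varrho]$ has length at most $l+\alpha\varrho=5l$. Every excursion that meets $[-\varrho,\varrho]$ has length at most $\gamma\varrho<l$. Consequently, every subinterval of $[-\varrho,\varrho]$ longer than $l$ contains a point outside the excursions, and
\begin{equation}
\label{eq:exc}
 \sum_{I\subset[-\varrho,\varrho]}|I|^2\le2\gamma\varrho^2=\frac{l^2}{8\Lambda}.
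\end{equation}

Let $\tau_1\in[-\varrho,-\varrho/2]$ and $\tau_2\in[\varrho/2,\varrho]$ lie outside the excursions. Form a directed multigraph whose vertices are the excursions between $\tau_1$ and $\tau_2$ and the two half-lines $(-\infty,\tau_1)$ and $(\tau_2,\infty)$. Each edge of the matching points from the vertex containing its red endpoint to the one containing its blue endpoint. Call a set of edges balanced if its in-degree and out-degree agree at every vertex. The whole matching is balanced.

Suppose $\mathcal E$ is balanced and contains $e^*$, and that those of its edges that straddle $\tau_1$ or $\tau_2$ have length at most $\lambda$. Then $\mathcal E$ contains a simple directed cycle $\mathcal C$ through $e^*$. List its edges in order as $(x_i,y_i)$, so that $y_i$ and $x_{i+1}$ lie in the same vertex. If that vertex is an excursion $I$, then $|y_i-x_{i+1}|\le|I|$. If it is a half-line, both points are within $\lambda$ of its end, so $|y_i-x_{i+1}|\le\lambda$. No vertex is visited twice. By $\Lambda$-monotonicity and \eqref{eq:exc},
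\begin{equation}
\label{eq:cycle}
 \sum_{e\in\mathcal C}|e|^2\le l^2/8+2\Lambda\lambda^2 .
\end{equation}

Apply this first to the whole matching, with $|\tau_1|,|\tau_2|\in[3\varrho/4,\varrho]$ and $\lambda=5l$. We obtain a cycle $\mathcal C$ with $\sum_{\mathcal C}|e|^2\le51\Lambda l^2$. All its edges meet $[-\varrho,\varrho]$ and so have length at most $5l$. At most $204\Lambda^2$ of them are longer than $\lambda'=l/(2\sqrt\Lambda)$.

The interval $[\varrho/2,3\varrho/4]$ has length $2000\Lambda^2l$. Removing these long edges from it leaves at most $205\Lambda^2$ intervals, of total length at least $980\Lambda^2l$. One of them is longer than $l$ and so contains a point $\tau_2'$ outside the excursions. Choose $\tau_1'\in[-3\varrho/4,-\varrho/2]$ in the same way.

The graph for $(\tau_1',\tau_2')$ arises from the previous one by merging vertices, so $\mathcal C$ is balanced in it. Apply \eqref{eq:cycle} again, now with $\mathcal E=\mathcal C$ and $\lambda=\lambda'$. As the new cycle contains $e^*$, we find $l^2\le l^2/8+l^2/2$, a contradiction.
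\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:calib}]
Write $\ell_\tau(r)=\alpha_\tau+\beta_\tau r$ and define $V$ on $R\times[0,\infty)$ by
\[
 V(r,\ell_\tau(r))=rL(\beta_\tau)+\int_0^\tau L'(\beta_{\tau'})\,\diff\alpha_{\tau'} .
\]
We claim that, for every pair $(x,y)$ with $s\le-a$ and $t\ge a$,
\begin{equation}
\label{eq:excess}
 C^{-1}(\tau(y)-\tau(x))^2\le(t-s)L(\theta)-V(y)+V(x)\le C(\tau(y)-\tau(x))^2,
\end{equation}
with $C$ depending only on $a$, $R$ and $w_\pm$. The terms in $V$ have the same sum for all perfect matchings of a given set of points. Comparing edges of $M$ with their cyclic rearrangement then proves the lemma, with $\Lambda=C^2$.

If the segment $[x,y]$ lies on a line of the sweep, all terms in \eqref{eq:excess} vanish. Otherwise it meets every line at most once. The sweep time $\tau(r)$ of its point with abscissa $r$ is then strictly monotone and piecewise smooth. Put $\omega(r)=\theta-\beta_{\tau(r)}$ and let $w$ be the velocity at time $\tau(r)$. Differentiating $\ell_{\tau(r)}(r)=\xi+r\theta$ gives $w(r)\tau'(r)=\omega(r)$.

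Along the segment, $V$ therefore has derivative $L(\beta)+L'(\beta)\omega$, where $\beta=\beta_{\tau(r)}$. The middle term of \eqref{eq:excess} equals
\[
 \int_s^t\bigl\{L(\beta+\omega)-L(\beta)-L'(\beta)\omega\bigr\}\,\diff r,
\]
which lies between $\frac14\int_s^t\omega^2$ and $\frac34\int_s^t\omega^2$.

Moreover, $\omega'=-(w'/w)\,\omega$, with $|w'/w|$ bounded. Hence $\omega$ has constant sign and its values on $[s,t]$ are within a constant factor of each other. Since $\tau(y)-\tau(x)=\int_s^t\omega/w$ and $2a\le t-s\le|R|$, the claim follows.
\end{proof}

\section{Proofs for Section~\ref{sec:poisson}}
\label{app:poisson}

\begin{proof}[Proof of Lemma~\ref{lem:stab}]
Let $\Delta_\tau$ be the time spent with $D\le0$ minus the time spent with $D>0$, up to $\tau$. Then $\ell_\tau(r)=\tau v(r)+\rho r\Delta_\tau$. By \eqref{eq:drift}, the number of blue points minus the number of red points met by time $\tau$, ignored or not, is $b\Delta_\tau+Z_\tau$. Here $Z$ is a compensated counting martingale, with jumps $\pm1$ at total rate at most a constant $\lambda$.

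Thus $|D_\tau-b\Delta_\tau|\le\#A+|Z_\tau|$. Since $\Delta$ decreases when $D>0$ and increases when $D<0$, it follows that
\begin{equation}
\label{eq:Delta}
 b\sup_{\tau\le N}|\Delta_\tau|\le\#A+\sup_{\tau\le N}|Z_\tau| .
\end{equation}

Cover $[0,N]$ by $\lceil N/K\rceil$ consecutive intervals of length $K$ and let $O_j$ be the oscillation of $Z$ on the $j$th one. For $|\zeta|\le1$, the process $\exp(\zeta Z_\tau-\lambda\zeta^2\tau)$ is a supermartingale. Taking $\zeta=\pm K^{-1/2}$, we see that, conditionally on the past, $O_j$ exceeds $2x\sqrt K$ with probability at most $2e^{\lambda-x}$. The conditional expectation of $\exp(O_j/(4\sqrt K))$ is therefore bounded by a constant. By Markov's inequality,
\[
 \textstyle\sum_jO_j\le CN/\sqrt K
\]
with probability at least $1-e^{-N/K}$. Together with \eqref{eq:Delta}, this proves (i).

Let $I$ be an excursion, possibly truncated. After its first jump, $|D|$ starts at $1$, has drift $-b$ apart from ignored points, and stays non-negative. Hence
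\[
 b|I|\le1+\#\{\text{points ignored during }I\}+\sum_{j:\ \text{interval $j$ meets }I}O_j .
\]
There are at most $N/K$ excursions longer than $K$, and an interval of length $K$ meets at most two of them. Summing over these excursions proves (ii).
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:regen}]
In the free sweep, $D$ is a birth-and-death chain with constant drift towards zero on either side. The sweep thus consists of independent and identically distributed cycles. Cycle $k$ is an exponential waiting period of length $E_k$, followed by an excursion $I_k$, together with the times, colours and abscissae of its points. The duration and the number of points of a cycle have finite means. Extend the sequence to $k\in\mathbb Z$.

Consecutive cycles determine the ordinates of their points up to a common affine function of $r$. Adding such a function changes the quadratic costs of all perfect matchings by the same amount. These costs are almost surely distinct, because for any finite set of Poisson points the difference of two of them is a non-zero polynomial in the ordinates.

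Call the midpoint of a waiting period a \emph{regeneration time} if it is shielded from all $I_k$. Let $\mathcal A$ be the event that $I_0$ consists of one blue point followed by one red point and that the midpoints of both adjacent waiting periods are regeneration times. We claim $\mathcal A$ has positive probability. The distance from either midpoint to $I_k$ is at least $\min(E_0,E_1)/2+G_k$, where $G_k$ is the total length of the other waiting periods between $I_0$ and $I_k$. Almost surely, $|I_k|/|k|\to0$ and $G_k/|k|$ has a positive limit. So $\sup_k(|I_k|/\gamma-G_k)$ is finite. It is independent of $(E_0,E_1)$, and these two variables are independent and unbounded. The claim follows.

By the ergodic theorem, regeneration times occur at a positive asymptotic rate. Between each two consecutive ones, take the matching of minimal quadratic cost, and let $M^\infty$ be the union of these matchings. By Lemmas~\ref{lem:cut} and~\ref{lem:calib}, the optimal matching of the points between \emph{any} two regeneration times splits at all intermediate ones. It is therefore the restriction of $M^\infty$. Define
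\[
 \kappa(B)=\frac{\mathbb E\,\#\{\text{edges of $M^\infty$ with red endpoint in }I_0\text{ and }(s,t)\in B\}}{\mathbb E[E_0+|I_0|]} .
\]
By the ergodic theorem, the sum of $\varphi$ over the edges between time $0$ and a regeneration time $\tau$ is $\kappa(\varphi)\tau+o(\tau)$, almost surely. For large $T$, both intervals in \eqref{eq:times} contain regeneration times. Since $\tau^+-\tau^-\ge(1-5\eta)T$, we obtain \eqref{eq:stat}.

By \eqref{eq:Delta} and the strong law for martingales, $\Delta_\tau/\tau\to0$, so the time-averaged velocity tends to $v$. Red and blue points with abscissa in a Borel set $B$ thus arrive at long-run rates $\int_Bp$ and $\int_Bq$. Hence $\kappa\in\varPi(p,q)$.

If $(p\otimes q)(B)=0$, then almost surely no red--blue pair has abscissae in $B$, so $\kappa(B)=0$. Finally, $\mathcal A$ depends only on times and colours. Given these, the abscissae are independent, with densities proportional to $pw_\pm/v$ or $qw_\pm/v$. On $\mathcal A$, the two points of $I_0$ are matched to each other. As $w_\pm/v$ is bounded above and away from zero, $\kappa$ dominates a positive multiple of $p\otimes q$.
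\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:robust}]
It suffices to obtain the bound with $C\eta$ in place of $\eta$, for small $\eta$. We choose first $K$ large, with $T=K^{5/4}$, then $\eps\le\eta/T$ small, and finally $N$ large.

\smallskip\noindent\emph{Typical windows.} Call the course of the free sweep on $[0,T-K]$ \emph{typical} if there are times $\tau^\pm$ as in \eqref{eq:times} such that:
\begin{itemize}
\item $D$ vanishes at both times, and both are shielded from every excursion completed by time $T-K$;
\item the points swept between them have a perfect matching $M^\circ$ that satisfies \eqref{eq:stat} and whose quadratic cost is less than $(1-\eps)/(1+\eps)$ times that of any other perfect matching of these points.
\end{itemize}
By Lemma~\ref{lem:regen}, this has probability at least $1-\eta/4$ if $K$ is large and then $\eps$ is small.

The same definition applies to any time window of length $T-K$ that starts with $D=0$ and in which no point is ignored. Ordinates are then measured from the initial line of the window. If that line has slope $\beta$ and $|L''-1|\le\eps$, then $L(\beta+\theta)-L(\beta)-L'(\beta)\theta$ lies between $(1-\eps)\theta^2/2$ and $(1+\eps)\theta^2/2$. The affine part contributes the same amount to all perfect matchings. In a typical window, $M^\circ$ is therefore the only $L$-optimal perfect matching of its endpoints.

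\smallskip\noindent\emph{A union bound.} Fix $A$ and divide time into blocks $[jT,(j+1)T]$. Let $\tau_j$ be the first time at or after $jT$ at which $D=0$ in the $A$-sweep. Call block $j$ \emph{atypical} if $\tau_j\le jT+K$, no point is ignored during $(\tau_j,\tau_j+T-K]$, and this window is not typical.

This event is determined by time $(j+1)T$. From $\tau_j$ onwards, the $A$-sweep evolves like the free sweep until it first ignores a point. The conditional probability of the event, given the past at time $jT$, is thus at most $\eta/4$. By the exponential Markov inequality, at most $\eta N/T$ blocks in $[0,N]$ are atypical, except with probability $e^{-\eta N/(2T)}$.

There are at most $(3e/\eps)^{\eps N}$ sets $A\subset\{1,\ldots,\lfloor3N\rfloor\}$ with $\#A\le\eps N$. Choose $\eps$ so that $\eps\log(3e/\eps)<\eta/(4T)$. Then, with probability at least $1-e^{-cN}$, the bound on atypical blocks and the conclusions of Lemma~\ref{lem:stab} hold for all these $A$ simultaneously, and $W_N$ contains at most $3N$ points. Note that $\#A\le N/\sqrt K$. The rest of the argument is deterministic, on this event.

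\smallskip\noindent\emph{The sweep of a matching.} Let $L$ and $M$ be as in the statement. Run the sweep that ignores exactly the points not covered by $M$; call it the $M$-sweep. Let $A$ be the set of numbers of the points that it ignores before its line first touches the upper side of $W_N$. This $A$ is one of the sets above, and the $M$-sweep agrees with the $A$-sweep until that moment.

By Lemma~\ref{lem:stab}(i), for $K$ large, that moment comes after $\tau^*=(1-\eta)N$, and $\ell_{\tau^*}\ge(1-2\eta)Nv$ on $R$. The velocities are bounded below, so all of $W_N$ is swept by time $(1+C\eta)N$. By Lemmas~\ref{lem:cut} and~\ref{lem:calib}, no edge of $M$ straddles a time that is shielded from all excursions of the $M$-sweep.

Call an excursion $I$ \emph{long} if $|I|>K$, and define its \emph{shadow} as $\{\tau:d(\tau,I)\le|I|/\gamma\}$. By Lemma~\ref{lem:stab}(ii), the long excursions that end by time $\tau^*$ have total length at most $CN/\sqrt K$. There are thus at most $CN/K^{3/2}$ of them, and the number of blocks met by their shadows is at most
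\[
 \frac{CN}{T\sqrt K}+\frac{CN}{K^{3/2}}=\frac NT\bigl(CK^{-1/2}+CK^{-1/4}\bigr)\le\frac{\eta N}{T}.
\]
The excursions that end after $\tau^*$ lie in $[\tau^*-K-CN/\sqrt K,\,(1+C\eta)N]$. Their shadows meet at most $C\eta N/T$ blocks. At most $\eps N\le\eta N/T$ blocks in $[0,\tau^*]$ contain an ignored point.

\smallskip\noindent\emph{Conclusion.} At least $(1-C\eta)N/T$ blocks in $[0,\tau^*]$ therefore meet no shadow of a long excursion, contain no ignored point, and are not atypical. In such a block, $\tau_j\le jT+K$ and the window starting at $\tau_j$ is typical.

Its two times $\tau_j+\tau^\pm$ are shielded from all excursions of the $M$-sweep. For long excursions, this is because the block avoids their shadows. For those contained in the window, it is part of being typical. Any other excursion has length at most $K$ and lies at distance at least $\eta T-2K\ge K/\gamma$ from both times.

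Hence $M$ matches the points swept between these two times among themselves. This part of $M$ is $L$-optimal and so equals $M^\circ$. Summing \eqref{eq:stat} over the blocks and using $0\le\varphi\le1$ gives $\sum_M\varphi\ge(\kappa(\varphi)-C\eta)N$.
\end{proof}

\section{Proofs for Section~\ref{sec:rays}}
\label{app:rays}

\begin{proof}[Proof of Lemma~\ref{lem:lip}]
Let $o=(0,\xi)$ and $o'=(0,\xi')$, and let $\nu$ and $\nu'$ be the unit vectors in the directions of $y-x$ and $y'-x'$. Put $o_\pm=(o+o')/2\pm a(\nu-\nu')/2$. Then
\[
 |x-y'|+|x'-y|\le|x-o_-|+|o_--y'|+|x'-o_+|+|o_+-y| .
\]
Expand the four terms around $|x-o|$, $|o'-y'|$, $|x'-o'|$ and $|o-y|$, each of which is at least $a$, using $|e+e'|\le|e|+\langle e/|e|,e'\rangle+|e'|^2/(2|e|)$. The right-hand side is then at most
\[
 |x-y|+|x'-y'|-\frac a2|\nu-\nu'|^2+\frac{|\xi-\xi'|^2}{2a}.
\]
By \eqref{eq:two}, $|\nu-\nu'|\le|\xi-\xi'|/a$. The first coordinate of $\nu$ is bounded away from zero on $\spt P\times\spt Q$, so $\theta$ is a Lipschitz function of $\nu$.
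\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:dis}]
(a) If $(x,y)\in\Gamma$, then $u$ increases at unit speed along $[x,y]$. If $u$ is differentiable at an endpoint, its gradient there is $(y-x)/|y-x|$, which determines the line and hence $\xi$. Uniqueness almost everywhere follows from Rademacher's theorem. Continuity at a point with a unique preimage follows from the compactness of $\Gamma_P$ and $\Gamma_Q$.

(b) By \eqref{eq:two} and the triangle inequality, two segments from $\Gamma$ on different lines cannot cross at a point interior to both. For fixed $r$, the map $\xi\mapsto\xi+r\Theta(\xi)$ is therefore non-decreasing on $\{\xi:(\xi,r)\in\Gamma_P\cup\Gamma_Q\}$. Its derivative $v_\xi(r)$ is non-negative at almost every point of that set.

The Lipschitz map $\Phi$ has Jacobian $|v_\xi(r)|$. By (a) and the area formula, $(\xi,s)$ and $(\xi,t)$ have the stated densities under any optimal plan. Their common first marginal is $m$. Conversely, if $(\xi,s)\in\Gamma_P$ and $(\xi,t)\in\Gamma_Q$, then $u$ increases at unit speed from $\Phi(\xi,s)$ to $(0,\xi)$ and from there to $\Phi(\xi,t)$. So every measure \eqref{eq:plans} is a coupling concentrated on $\Gamma$.

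(c) The gradient of $u$ determines the ray, so $\xi(\cdot)$ is Lipschitz on the supports. Since $\xi(\Phi(\xi,r))=\xi$ on $\Gamma_P\cup\Gamma_Q$, the derivative $v_\xi(r)$ is bounded below by a positive constant almost everywhere on that set. For $m$-almost every $\xi$, the bound extends by continuity to $\spt p_\xi\cup\spt q_\xi$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:thin}]
Let $\xi_0$ be a Lebesgue point of $\Theta'$ and of the $L^1(\reals)$-valued maps $\xi\mapsto m(\xi)p_\xi$ and $\xi\mapsto m(\xi)q_\xi$. Almost every point is of this kind, and $\Theta$ is differentiable there. We treat $f$; the argument for $g$ is the same.

We have $\|\bar f_h\|_1=m_0h$ and $\|f_h\|_1=\int_{J_h}m=m_0h+o(h)$. It is thus enough to show that $\int\min(f_h,\bar f_h)\ge m_0h-o(h)$.

Fix $\delta\in(0,1/2)$ and put $J'=[\xi_0+\delta h,\xi_0+(1-\delta)h]$. Uniformly in $\xi\in J_h$ and $r\in R$,
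\[
 \xi+r\Theta(\xi)-\xi_0-r\theta_0=(\xi-\xi_0)v(r)+o(h).
\]
As $v$ is bounded away from zero on $R$, we have $\Phi(J'\times R)\subset B_h$ for small $h$. By the area formula and Lemma~\ref{lem:dis},
\begin{align*}
 \int\min(f_h,\bar f_h)&\ge\int_{J'}\int_R\min\Bigl\{m(\xi)p_\xi(r),\ m_0p(r)\frac{v_\xi(r)}{v(r)}\Bigr\}\,\diff r\,\diff\xi\\
 &\ge(1-2\delta)m_0h-\int_{J_h}\Bigl(\|m(\xi)p_\xi-m_0p\|_1+Cm_0|\Theta'(\xi)-\Theta'(\xi_0)|\Bigr)\diff\xi .
\end{align*}
The last integral is $o(h)$ by the choice of $\xi_0$, and $\delta$ was arbitrary.
\end{proof}

\end{document}
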